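\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calM}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{H}

\title{Equations for forms of bounded slice rank}
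\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithmic factor in the exponent, the degree of the
equations needed to cut out the complex forms of degree $d\geq 4$ and slice
rank at most $r$, in any number of variables. For fixed $d$ it is
$2^{r^{2+o(1)}}$. We also show that, whatever the degree, a form has slice
rank at most $r$ as soon as its restrictions to $\binom{r+2}{2}$ variables
do. The proofs use homogeneous vector bundles on Grassmannians and on partial
flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

Every notion of rank raises the problem of finding equations for the objects
of bounded rank. The \emph{slice rank} $\sr(f)$ of a form $f$ of degree $d$ is
the least $r$ for which
\[
f=\ell_1g_1+\cdots+\ell_rg_r
\]
with linear forms $\ell_i$. Equivalently, it is the least codimension of a
linear subspace on which $f$ vanishes. For quadrics the answer is classical:
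$\sr(f)\leq r$ if and only if the minors of size $2r+1$ of the matrix of $f$
vanish. These equations have degree $2r+1$, and it suffices to test them on
the restrictions of $f$ to subspaces of dimension $2r+1$. Neither number
depends on how many variables $f$ has.

In this paper we study the corresponding two numbers in higher degree. The
ground field is $\CC$, and $r\geq1$, $d\geq2$. For a finite-dimensional space
$V$ of linear forms, let $Y_r(V)\subseteq S^dV$ be the closed subvariety of
forms of slice rank at most $r$. Let $D(r,d)$ be the least integer such that,
for every $V$, the variety $Y_r(V)$ is the zero set of polynomials of degree
at most $D(r,d)$. Let $N(r,d)$ be the least integer such that every form of
degree $d$ and slice rank greater than $r$ still has slice rank greater than
$r$ on some subspace of dimension at most $N(r,d)$.

Both numbers are finite, by the noetherianity theorems of H.~Derksen,
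R.~Eggermont and A.~Snowden~\cite{DES} for cubics and of J.~Draisma~\cite{Dra}
in general; see also~\cite{BDE}. Noetherianity gives no bounds, and the
problem is to find them. Our main result
(Theorems~\ref{theorem:upper} and~\ref{theorem:lower}) is that for $d\geq4$
\begin{equation}\label{equation:main}
(4/3)^{\binom{\lfloor (r-1)/5\rfloor}{2}}\;\leq\; D(r,d)\;\leq\;
(r+1)^{5d^2r^2}.
\end{equation}
Thus $\log D(r,d)=r^{2+o(1)}$ for each fixed $d\geq4$. The upper bound holds
for cubics too. For them we prove the weaker lower bound $(r+1)2^r$, so we
show that the growth is exponential but do not determine the exponent. On the
way to~\eqref{equation:main} we prove (Corollary~\ref{corollary:variables})
that
\begin{equation}\label{equation:variables}
N(r,d)\leq\binom{r+2}{2}\qquad\text{for every } d.
\end{equation}

The upper bounds start from the diagram
\begin{equation}\label{equation:diagram}
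\vcenter{\xymatrix{
Z \ar@{^(->}[r]\ar[d] & S^dV\times \Gr(r,V)\ar[d]^{q}\ar[r] & \Gr(r,V)\\
Y_r(V)\ar@{^(->}[r] & S^dV
}}
\end{equation}
in which $Z$ is the vector bundle of pairs $(f,L)$ such that $f$ lies in the
ideal generated by $L$. The argument has two steps.

The first step bounds the fibres of $Z\to Y_r(V)$ over the forms of slice rank
exactly $r$. These fibres can be non-reduced, with tangent spaces that grow
with $\dim V$. We therefore lift them to partial flag varieties, by refining
$L$ to a weighted flag of least total weight. At such a flag the tangent space
has dimension at most $\binom r2$, and this gives the sharp bound $\binom r2$
for the dimension of the fibre (Theorem~\ref{theorem:dimension}).
Inequality~\eqref{equation:variables} follows.

The second step treats a fixed $V$. The Kempf--Lascoux--Weyman technique
attaches a free complex $F_\bullet$ to~\eqref{equation:diagram}. It need not
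resolve the coordinate ring of $Y_r(V)$, but the minors of the two
differentials at $F_0$ always cut out this variety. By Bott's theorem, $F_0$
and $F_1$ are generated in degrees at most $dr^2+1$, however large $V$ is, and
the upper bound in~\eqref{equation:main} results. The lower bound comes from
counting the maximal linear subspaces of an intersection of four quadrics.

The closest earlier work known to us concerns cubics. C.~Flavi, F.~Gesmundo,
A.~Oneto and E.~Ventura~\cite{FGOV} study equations for small slice rank and
strength, and prove a reduction theorem for cubic forms. For slice rank two it
says that general sections in $14$ variables suffice;
by~\eqref{equation:variables}, six suffice in every degree. D.~Kazhdan and
A.~Polishchuk~\cite{KP} bound the codimension of the intersection of all the
linear subspaces of least codimension $r$ in a hypersurface, when $d\leq3$ or
$r\leq2$. T.~Karam~\cite{Kar} and Draisma and Karam~\cite{DK} find small
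coordinate subtensors of high slice or partition rank, but allow a loss in the
rank. We know of no earlier exponential lower bound for $D(r,d)$. For tensors,
NP-hardness of slice rank and conditional lower bounds on the circuit size of
equations are proved in~\cite{BILPS}.

Section~\ref{sec:prelims} fixes notation and recalls the tools.
Section~\ref{sec:minimal} carries out the first step and
Section~\ref{sec:complexes} the second. The lower bounds occupy
Section~\ref{sec:lower}, and Section~\ref{sec:examples} contains examples. In
Section~\ref{sec:remarks} we treat arbitrary subvarieties and tensors; for
tensors of order three, a linear number of variables turns out to be enough.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and conventions}

Elements of $S^dV$ are viewed as functions on $V^*$. For a subspace
$L\subseteq V$, we write $(L)$ for the ideal of $\Sym V$ that it generates,
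and we say that $L$ \emph{slices} $f$ if $f\in(L)$. Slice rank does not
increase under linear maps $V\to V'$, and so it is preserved by injective
ones.

On the Grassmannian $\Gr(r,V)$ of $r$-dimensional subspaces of $V$, let
$\calR\subseteq V^*\otimes\calO$ be the sub-bundle with fibre $L^\perp$ at
$L$. A form $f$ defines a section of $S^d\calR^*$, which vanishes exactly at
the subspaces that slice $f$. In particular, $Y_r(V)$ is closed. We write
\[
\calM(f)=\{L\in\Gr(\sr(f),V): f\in(L)\}
\]
for the closed set of \emph{minimal slicing subspaces}. A \emph{linear syzygy}
of a subspace $G\subseteq S^eV$ is an element of the kernel of the
multiplication map $G\otimes V\to S^{e+1}V$.

\subsection{Elementary properties of slice rank}

\begin{lemma}\label{lemma:torus}
Let a torus act linearly on $V$, and let $f_1,\ldots,f_m$ be forms that are
eigenvectors. If a subspace of dimension $a$ slices all the $f_j$, then so
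does a torus-stable subspace of dimension $a$.
\end{lemma}

\begin{proof}
These subspaces form a non-empty closed stable subset of $\Gr(a,V)$. Apply
Borel's fixed point theorem.
\end{proof}

The next lemma converts a system of forms into a single form.

\begin{lemma}\label{lemma:system}
Let $m,r,e\geq1$ and $d\geq e+2$. There exist a space $V'$ and forms
$h_1,\ldots,h_m\in S^{d-e}V'$ with the following property. For all $V$, all
$q_1,\ldots,q_m\in S^eV$ and all $a\leq r$, the form
$\sum_j h_jq_j\in S^d(V\oplus V')$ has slice rank at most $a$ if and only if
some subspace of $V$ of dimension at most $a$ slices all the $q_j$.
\end{lemma}

\begin{proof}
Let $h_j$ be the sum of the $(d-e)$th powers of $2r+1$ variables, with
disjoint sets of variables for different $j$. Since $d-e\geq2$, an expression
$h_j=\sum_{i=1}^r\ell_ig_i$ would make the smooth hypersurface $h_j=0$ in
$\PP^{2r}$ singular along the non-empty set $\{\ell_i=g_i=0 \text{ for all }
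i\}$. So $\sr(h_j)>r$. Setting variables to zero, we see that every
non-trivial linear combination of the $h_j$ has slice rank greater than $r$.

Suppose that $\sr(\sum h_jq_j)\leq a$. By Lemma~\ref{lemma:torus}, applied to
the scaling of $V$, there is a slicing subspace $L\oplus L'$ of dimension at
most $a$ with $L\subseteq V$ and $L'\subseteq V'$. The images of the $h_j$ in
$\Sym(V'/L')$ are linearly independent, so every $q_j$ vanishes in
$\Sym(V/L)$. The converse is clear.
\end{proof}

We also need the following standard estimate.

\begin{lemma}\label{lemma:syzygies}
If $G\subseteq S^eV$ has dimension $\rho$, then its linear syzygies form a
space of dimension at most $\binom\rho2$.
\end{lemma}

\begin{proof}
Fix a term order and a basis of $G$ with distinct leading monomials. Two
distinct monomials of degree $e$ have at most one common multiple of degree
$e+1$. Hence the elements of $G\cdot V$ have at least
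$\rho\dim V-\binom\rho2$ distinct leading monomials.
\end{proof}

\subsection{Homogeneous bundles on Grassmannians}

We use Bott's theorem~\cite[Corollary~4.1.9]{Wey} in the special case that
underlies A.~Lascoux's work on determinantal varieties~\cite{Las}. Write
$S_\lambda$ for the Schur functor of a partition $\lambda$, and put
$\lambda_0=\infty$.

\begin{proposition}\label{proposition:bott}
Let $\lambda$ have at most $\dim V-r$ parts. If
$\HH^j(\Gr(r,V),S_\lambda\calR)\neq0$, then $j=rs$ for an integer $s\geq0$
with $\lambda_s\geq s+r$ and $\lambda_{s+1}\leq s$. In that case the group is
$S_\nu V^*$, where
\[
\nu=(\lambda_1-r,\ldots,\lambda_s-r,\underbrace{s,\ldots,s}_{r},
\lambda_{s+1},\lambda_{s+2},\ldots).
\]
In particular, $|\nu|=|\lambda|\geq s(s+r)$.
\end{proposition}

\section{Properties of minimal slicing subspaces}\label{sec:minimal}

In this section we bound the dimension of $\calM(f)$ and
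deduce~\eqref{equation:variables}. Let $f\in S^dV$ have slice rank
$\rho\geq1$, and let $n=\dim V$.

\begin{definition}
A \emph{weighting} of $L\in\calM(f)$ consists of a basis $x_1,\ldots,x_n$ of
$V$ whose first $\rho$ members span $L$, together with real weights
$w_1,\ldots,w_\rho\geq0$ and $w_{\rho+1}=\cdots=w_n=0$, such that every
monomial of $f$ has weight at least $1$. It is \emph{optimal} if $\sum w_i$ is
least among all weightings of $L$.
\end{definition}

This is modelled on G.~Kempf's optimal one-parameter subgroups~\cite{Kem}, but
we need only the elementary facts below. In any weighting, the $x_i$ with
$w_i>0$ span a subspace that slices $f$. Hence $w_1,\ldots,w_\rho$ are all
positive.

\begin{lemma}\label{lemma:finite}
There is a finite set $\Omega$ of weight vectors such that every
$L\in\calM(f)$ has an optimal weighting with $w\in\Omega$.
\end{lemma}

\begin{proof}
For a fixed basis, the permitted vectors $(w_1,\ldots,w_\rho)$ form a closed
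polyhedron in $\mathbb R_{\geq0}^\rho$ that contains $(1,\ldots,1)$. It depends
only on the set of monomials of $f$ in that basis. So only finitely many
polyhedra occur as $L$ and the basis vary. Choose in each of them one point
that minimizes $\sum w_i$.
\end{proof}

Given a weighting, let $f_1$ be the sum of the terms of $f$ of weight exactly
$1$. Write $\partial_i=\partial/\partial x_i$.

\begin{lemma}\label{lemma:independent}
For an optimal weighting, the forms $\partial_1f_1,\ldots,\partial_\rho f_1$
are linearly independent.
\end{lemma}

\begin{proof}
Suppose not. The form $\partial_if_1$ is weighted homogeneous of weight
$1-w_i$, so there is a non-trivial relation that involves only indices
$i\leq\rho$ with one and the same weight. A linear change of the corresponding
variables preserves $L$ and the grading. After such a change,
$\partial_if_1=0$ for some $i\leq\rho$. Then $x_i$ does not occur in $f_1$,
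and every monomial of $f$ that contains $x_i$ has weight greater than $1$.
Since $w_i>0$, we may decrease $w_i$ slightly and still have a weighting. This
contradicts optimality.
\end{proof}

For $w\in\Omega$, let $\Fl_w$ be the partial flag variety of all filtrations
of $V$ of the form $V^{\geq t}=\langle x_i:w_i\geq t\rangle$, where
$x_1,\ldots,x_n$ is a basis. The span $(S^dV)^{\geq1}$ of the monomials of
weight at least $1$ depends only on the filtration. The quotients
$S^dV/(S^dV)^{\geq1}$ therefore form a homogeneous bundle on $\Fl_w$. Let
$Z_w(f)\subseteq\Fl_w$ be the zero scheme of the section defined by $f$.
Sending a filtration to $V^{>0}$ maps $Z_w(f)$ into $\calM(f)$, as a set.

\begin{proposition}\label{proposition:tangent}
At a point given by an optimal weighting, the Zariski tangent space of
$Z_w(f)$ has dimension at most $\binom\rho2$.
\end{proposition}

\begin{proof}
The tangent space of $\Fl_w$ is identified with the graded space
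\[
\mathfrak n=\langle x_j\partial_i : w_j<w_i\rangle\subseteq\mathfrak{gl}(V),
\]
in which $x_j\partial_i$ has the negative weight $w_j-w_i$. Only indices
$i\leq\rho$ occur. The tangent space of $Z_w(f)$ is
\[
T=\{\delta\in\mathfrak n:\delta f\in(S^dV)^{\geq1}\}.
\]
Let $0\neq\delta\in T$, and let $\delta_0$ be its non-zero component of least
weight, say $-a$. The component of $\delta f$ of weight $1-a$ is
$\delta_0f_1$. Since $1-a<1$, we get $\delta_0f_1=0$.

The elements $\delta_0$ span the associated graded space of $T$, which has the
same dimension as $T$. Hence $\dim T$ is at most the dimension of the space of
tuples $(u_1,\ldots,u_\rho)\in V^\rho$ with $\sum u_i\,\partial_if_1=0$. Now
apply Lemmas~\ref{lemma:independent} and~\ref{lemma:syzygies}.
\end{proof}

\begin{theorem}\label{theorem:dimension}
If $f$ has slice rank $\rho$, then $\dim\calM(f)\leq\binom\rho2$.
\end{theorem}

\begin{proof}
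Let $Z_w^\circ$ be the open subset of $Z_w(f)$ where the tangent space has
dimension at most $\binom\rho2$. Then $\dim Z_w^\circ\leq\binom\rho2$. By
Lemma~\ref{lemma:finite} and Proposition~\ref{proposition:tangent}, $\calM(f)$
is the union of the images of the finitely many $Z_w^\circ$, $w\in\Omega$.
\end{proof}

\begin{corollary}\label{corollary:variables}
For every $d$ we have $N(r,d)\leq\binom{r+2}2$.
\end{corollary}

\begin{proof}
Let $\sr(f)>r$. Replace $V^*$ by a subspace of least dimension on which $f$
has slice rank greater than $r$. Then, for every $0\neq\ell\in V$, the
restriction of $f$ to $\ell=0$ has slice rank at most $r$. It follows that
$\sr(f)=r+1$ and that $\ell$ lies in some $L\in\calM(f)$. So the members of
$\calM(f)$ cover $V$, and
\[
\dim V\leq(r+1)+\dim\calM(f)\leq(r+1)+\binom{r+1}2=\binom{r+2}2.\qedhere
\]
\end{proof}

Since slice rank at most $r$ is a closed condition, it is enough to test one
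general subspace of dimension $\min\{\dim V,\binom{r+2}2\}$.

\section{Free complexes and equations}\label{sec:complexes}

\subsection*{The geometric technique}

Let $n=\dim V>r$, and let $R$ be the graded coordinate ring of the affine
space $S^dV$. The bundle $Z$ in~\eqref{equation:diagram} is the kernel of
$S^dV\otimes\calO\to S^d\calR^*$. Put $\xi=S^d\calR$. The following is
\cite[Theorem~5.1.2]{Wey}, in the form stated in~\cite[Theorem~4.1]{KLSS}.
This part of the theorem does not require $Z\to Y_r(V)$ to be birational.

\begin{theorem}\label{theorem:klw}
There is a bounded complex $(F_\bullet,\partial_\bullet)$ of graded free
$R$-modules, quasi-isomorphic to $\mathbf Rq_*\calO_Z$, whose terms are
\[
F_i=\bigoplus_{j\geq0}\HH^j\bigl(\Gr(r,V),{\textstyle\bigwedge^{i+j}}\xi\bigr)
\otimes R(-i-j).
\]
\end{theorem}

In this section $\partial_i$ denotes the differential $F_i\to F_{i-1}$, and
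$I_a(\partial_i)$ is its ideal of $a\times a$ minors, with $I_0=R$.

\begin{lemma}\label{lemma:minors}
Suppose that $Y_r(V)\neq S^dV$. There are integers $a,b\geq0$ with
$a+b=\rk F_0$ such that $Y_r(V)$ is the zero set of
$I_a(\partial_0)\cdot I_b(\partial_1)$.
\end{lemma}

\begin{proof}
Off $Y_r(V)$ the complex is exact, and hence locally split. So on this
connected open set $\partial_0$ and $\partial_1$ have constant ranks $a$ and
$b$, and $a+b=\rk F_0$. The ideal $I_a(\partial_0)\cdot I_b(\partial_1)$ has
no zero there.

Now let $f\in Y_r(V)$, with residue field $k(f)$. Restriction to a point of
$Z$ above $f$ gives a map $\mathbf Rq_*\calO_Z\to k(f)$. Its composite with
the unit $R\to\mathbf Rq_*\calO_Z$ is the quotient map. By extension of
scalars we obtain maps
\[
k(f)\longrightarrow F_\bullet\otimes_Rk(f)\longrightarrow k(f)
\]
whose composite is the identity. Thus $\HH_0(F_\bullet\otimes k(f))\neq0$,
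that is, $\rk\partial_0(f)+\rk\partial_1(f)<a+b$. So one of the two ideals of
minors vanishes at $f$.
\end{proof}

\subsection*{The degrees of the equations}

\begin{proposition}\label{proposition:fixedV}
The variety $Y_r(V)$ is the zero set of polynomials of degree at most
$2(dr^2+1)\,n^{2d^2r^2}$.
\end{proposition}

\begin{proof}
We may assume that $Y_r(V)\neq S^dV$. The bundle $\bigwedge^m\xi$ is a direct
sum of bundles $S_\lambda\calR$ with $|\lambda|=dm$. Suppose that
$\HH^j(\bigwedge^{i+j}\xi)\neq0$ with $i\in\{0,1\}$. By
Proposition~\ref{proposition:bott}, $j=rs$ where
\[
s(s+r)\leq d(1+rs).
\]
If $s>dr$, the left side is at least $drs+s(r+1)>drs+d$. Hence $s\leq dr$ and
$j\leq dr^2$.

It follows that $F_0$ and $F_1$ are generated in degrees at most $dr^2+1$.
Every $F_i$ is generated in non-negative degrees. So the entries of
$\partial_0$ and $\partial_1$ have degree at most $dr^2+1$.

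The number of summands $S_\lambda\calR$ of $\bigwedge^j\xi$ is at most
$\rk\bigwedge^j\xi\leq n^{dj}$. The cohomology of each is zero or a Schur
module $S_\nu V^*$ with $|\nu|=dj$, which has dimension at most $n^{dj}$.
Therefore
\[
\rk F_0\leq\sum_{j=0}^{dr^2}n^{2dj}\leq2n^{2d^2r^2}.
\]
Each product of minors in Lemma~\ref{lemma:minors} has degree at most
$(dr^2+1)\rk F_0$.
\end{proof}

\begin{theorem}\label{theorem:upper}
For all $r\geq1$ and $d\geq2$ we have $D(r,d)\leq(r+1)^{5d^2r^2}$.
\end{theorem}

\begin{proof}
Put $n_0=\binom{r+2}2$. By Corollary~\ref{corollary:variables}, a form
$f\in S^dV$ has slice rank at most $r$ if and only if its image under every
linear map $V\to\CC^{n_0}$ lies in $Y_r(\CC^{n_0})$. Pull back the equations
of Proposition~\ref{proposition:fixedV} along all these maps. To finish, note
that $n_0\leq(r+1)^2$ and $2(dr^2+1)\leq2^{d^2r^2}\leq(r+1)^{d^2r^2}$.
\end{proof}

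\section{Lower bounds}\label{sec:lower}

Both results of this section rest on one observation. Suppose that the
preimage of $Y_r(V)$ under an affine-linear map $\CC^m\to S^dV$ is a
hypersurface whose reduced equation has degree $M$. In any system of equations
for $Y_r(V)$, some member pulls back to a non-zero multiple of that equation.
Hence $D(r,d)\geq M$.

\begin{proposition}\label{proposition:resultant}
For all $r\geq1$ and $d\geq2$ we have $D(r,d)\geq(r+1)(d-1)^r$.
\end{proposition}

\begin{proof}
Let $f=\sum_{i=0}^ry_iq_i$, where $q_0,\ldots,q_r$ are forms of degree $d-1$
in $x_0,\ldots,x_r$. If the $q_i$ have a common zero in $\PP^r$, then the $r$
linear forms defining it slice $f$.

Conversely, let $\sr(f)\leq r$. By Lemma~\ref{lemma:torus}, $f$ is sliced by a
subspace $L\oplus L'$ with $L\subseteq\langle x_i\rangle$,
$L'\subseteq\langle y_i\rangle$ and $\dim L+\dim L'\leq r$. Modulo $(L)$, the
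$q_i$ then span a space of dimension at most $\dim L'$. So they lie in an
ideal generated by at most $r$ forms of positive degree, and have a common
zero in $\PP^r$.

The preimage of $Y_r$ in the space of tuples $(q_i)$ is thus defined by the
resultant. This is irreducible of degree $(r+1)(d-1)^r$;
see~\cite[Chapter~13]{GKZ}.
\end{proof}

To reach the exponent $r^2$ we use a variety with a very large finite number
of maximal linear subspaces. The Chern class formula for this number is
classical; see~\cite{DM}.

\begin{lemma}\label{lemma:count}
Let $s\geq2$. The number $M$ of $s$-dimensional subspaces of $\CC^{3s+2}$ on
which four general quadrics vanish is finite, and $M\geq(4/3)^{\binom s2}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the tautological sub-bundle on $\Gr(s,\CC^{3s+2})$. The
subspaces in question are the zeros of a general section of
$(S^2\mathcal S^*)^{\oplus4}$. This bundle is globally generated, and its rank
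$2s(s+1)$ is the dimension of the Grassmannian. So the zero scheme is finite
and reduced, and $M$ is the degree of the top Chern class.

In terms of the Chern roots $t_1,\ldots,t_s$ of $\mathcal S^*$,
\[
c_{\mathrm{top}}(S^2\mathcal S^*)=2^s\,t_1\cdots t_s\prod_{i<j}(t_i+t_j).
\]
The last product is the character of the irreducible $\GL_s$-module $E$ of
highest weight $\sigma=(s-1,\ldots,1,0)$. This module has dimension
$2^{\binom s2}$ and is self-dual for $\SL_s$. Integration over the
Grassmannian extracts the coefficient of the Schur polynomial
$(t_1\cdots t_s)^{2s+2}$. Therefore
\[
M=16^s\dim(E^{\otimes4})^{\SL_s}
=16^s\dim\operatorname{End}_{\SL_s}(E\otimes E).
\]
In particular, $M$ is at least the number of irreducible summands of
$E\otimes E$. As $E\otimes E$ has dimension $4^{\binom s2}$, it suffices to
show that each summand has dimension at most $3^{\binom s2}$.

The highest weight $\lambda$ of a summand satisfies $\lambda\leq2\sigma$ in
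the dominance order. By Weyl's formula, its dimension is
\[
\prod_{i<j}\Bigl(1+\frac{\lambda_i-\lambda_j}{j-i}\Bigr).
\]
We have $\sum_{i<j}(\lambda_i-\lambda_j)/(j-i)=\sum_ic_i\lambda_i$, where
$c_i=\sum_{k=1}^{s-i}\frac1k-\sum_{k=1}^{i-1}\frac1k$ decreases with $i$. So
this sum is at most its value at $2\sigma$, which is $2\binom s2$. The
$\binom s2$ factors of the product therefore have arithmetic mean at most $3$,
and so geometric mean at most $3$.
\end{proof}

\begin{theorem}\label{theorem:lower}
Let $d\geq4$ and $s=\lfloor(r-1)/5\rfloor$. Then
$D(r,d)\geq(4/3)^{\binom s2}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:resultant} we may assume that $s\geq2$. Let
$A$, $B$ and $C$ be spaces of linear forms of dimensions $3s+2$, $3s$ and
$r-5s-1$, and let $V=A\oplus B\oplus C$. Then $\dim V=r+s+1$.

Fix four general quadrics in $S^2A$. Let
$\Lambda_1,\ldots,\Lambda_M\subseteq A^*$ be the subspaces of
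Lemma~\ref{lemma:count}. Since they are finite in number, the four quadrics
vanish on no subspace of dimension $s+1$.

Fix $2s$ general quadrics in $S^2B$. They define an irreducible variety
$X\subseteq\PP^{3s-1}$ of dimension $s-1$. It contains no line, because lines
depend on $6s-4$ parameters and containing a given line imposes $6s$
conditions on the quadrics.

For $\beta\in A\otimes B$, consider the system of quadrics in $S^2V$ made up
of these $4+2s$ quadrics, the squares of a basis of $C$, and $\beta$.
Lemma~\ref{lemma:system}, with $e=2$, turns it into a form $f_\beta$ of degree
$d$ that depends affine-linearly on $\beta$. Moreover, $\sr(f_\beta)\leq r$ if
and only if the system vanishes on a subspace of $V^*$ of dimension $s+1$.
Such a subspace lies in $A^*\oplus B^*$. By Lemma~\ref{lemma:torus} it may be
taken of the form $\Lambda\oplus\Lambda'$, with $\Lambda\subseteq A^*$ and
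$\Lambda'\subseteq B^*$. As $\dim\Lambda\leq s$ and $\dim\Lambda'\leq1$,
equality holds in both. Hence
\[
\{\beta:\sr(f_\beta)\leq r\}=\bigcup_{j=1}^MH_j,\qquad
H_j=\{\beta:\beta(\Lambda_j,z)=0\text{ for some }z\in X\}.
\]

View $\beta$ as a linear map $A^*\to B$. Restriction to $\Lambda_j$ is a
linear surjection $A\otimes B\to\operatorname{Hom}(\Lambda_j,B)\simeq B^s$.
The set $H_j$ is the preimage of the set of $s$-tuples of linear forms with a
common zero on $X$, which is the zero set of the Chow form of
$X$~\cite[Chapter~3]{GKZ}. So $H_j$ is an irreducible hypersurface.

It remains to see that $H_j\neq H_k$ for $j\neq k$. Fix $z_0\in X$, and let
$a=\dim(\Lambda_j\cap\Lambda_k)<s$. Then $a$ general linear forms vanishing at
$z_0$ cut $X$ down to dimension $s-1-a$, and $s-a$ further general linear forms
leave no common zero. This gives a linear map $\Lambda_k\to B$ that sends
$\Lambda_j\cap\Lambda_k$ into $z_0^\perp$ and whose image has no common zero
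on $X$. Extend it to a map $\beta:A^*\to B$ that sends $\Lambda_j$ into
$z_0^\perp$. Then $\beta\in H_j\setminus H_k$.

Thus $\bigcup H_j$ is a hypersurface of degree at least $M$, and
$D(r,d)\geq M$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows why weights are needed in Section~\ref{sec:minimal}.
The others test the sharpness of the bounds obtained there.

\begin{example}
Let $f=x_1x_3+x_2^2$, regarded as a form in $n\geq3$ variables. It has slice
rank $2$, and $\calM(f)$ is a conic. At $L=\langle x_1,x_2\rangle$, the fibre
of $Z\to Y_2(V)$ has the tangent vectors $x_j\partial_2$ for $3\leq j\leq n$,
so its tangent space grows with $n$. Now take $(w_1,w_2)=(1,\frac12)$. The
tangent space of $Z_w(f)$ is spanned by the single vector
$2x_2\partial_1-x_3\partial_2$.
\end{example}

\begin{example}
Let $d\geq4$, and let $h$ be a form of degree $d-2$ and very large slice rank.
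Ideals generated by linear forms are prime, so $hq$ and $q$ have the same
slice rank and the same minimal slicing subspaces whenever $q$ is a non-zero
quadric with $\sr(q)<\sr(h)$.

If $q$ has rank $2\rho$, then $\sr(q)=\rho$ and $\calM(q)$ is the variety of
maximal isotropic subspaces, of dimension $\binom\rho2$. So
Theorem~\ref{theorem:dimension} is sharp for $d=2$ and for every $d\geq4$.

If $q$ has rank $2r+1$, then $\sr(hq)=r+1$, while $hq$ has slice rank at most
$r$ on every subspace of dimension $2r$. So $N(r,d)\geq2r+1$.
\end{example}

\begin{example}
Every binary form has a linear factor, so $N(1,d)\geq3$. Hence
Corollary~\ref{corollary:variables} is sharp for $r=1$. Every cubic surface
contains a line, so $N(2,3)\geq5$. Together with the previous example, this
shows that $N(2,d)\in\{5,6\}$ for every $d\geq2$.
\end{example}

\section{Further remarks}\label{sec:remarks}

\subsection*{Linear subspaces of arbitrary varieties}

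The results of Section~\ref{sec:minimal} do not involve the degree, and so
they are not special to hypersurfaces.

\begin{corollary}
Let $W\subsetneq V^*$ be a closed cone, and let $\rho$ be the least
codimension in $V^*$ of a linear subspace contained in $W$. The subspaces of
codimension $\rho$ contained in $W$ form a family of dimension at most
$\binom\rho2$. If $\rho>r$, there is a subspace $E$ of dimension at most
$\binom{r+2}2$ such that $W\cap E$ contains no subspace of codimension at most
$r$ in $E$.
\end{corollary}

\begin{proof}
Define $W$ by forms $q_j$ of a common degree. Let $f=\sum h_jq_j$ be given by
Lemma~\ref{lemma:system}, with $\rho$ in place of $r$. Then $\sr(f)=\rho$, and
the family embeds in $\calM(f)$. This gives the first assertion. For the
second, apply Corollary~\ref{corollary:variables} to $f$, and let $E$ be the
projection to $V^*$ of the resulting subspace of $V^*\oplus V'^*$. The
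restriction of $f$ to $E\oplus V'^*$ has slice rank greater than $r$, so no
$r$ linear forms slice all the $q_j|_E$.
\end{proof}

\subsection*{Tensors}

The slice rank of a tensor $T\in V_1\otimes\cdots\otimes V_d$, in the sense
of~\cite{ST}, is the least value of $\sum\dim L_i$ over the subspaces
$L_i\subseteq V_i$ for which $T$ vanishes in $\bigotimes V_i/L_i$. By
Lemma~\ref{lemma:torus}, it equals the slice rank of $T$ as an element of
$S^d(V_1\oplus\cdots\oplus V_d)$. So the tensors of slice rank at most $r$ are
also cut out by equations of degree at most $(r+1)^{5d^2r^2}$.

For $d=3$ we can replace the quadratic number of variables by a linear one.
This rests on a refinement of Lemma~\ref{lemma:syzygies} for quadrics, for
which we recall a theorem from geometric invariant theory. Give a space $U$ a
Hermitian inner product. Let $v\neq0$ be a vector in a rational
$\GL(U)$-module with a unitarily invariant inner product, and suppose that $0$
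lies in the closure of its orbit. Define the Hermitian operator $\mu(v)$ on
$U$ by $\tr(\mu(v)H)=\langle Hv,v\rangle/\langle v,v\rangle$ for Hermitian
$H$. For a non-trivial one-parameter subgroup with weights $w=(w_j)$ on $U$,
let $m(v,w)$ be the least weight that occurs in $v$. Then, with Frobenius and
Euclidean norms,
\begin{equation}\label{equation:ness}
\inf_{\gamma\in\GL(U)}\|\mu(\gamma v)\|=\sup\frac{m(v,w)}{\|w\|},
\end{equation}
where the supremum is over all such subgroups. This is due to Kempf, F.~Kirwan
and L.~Ness~\cite{Kem,Kir,Nes}.

\begin{lemma}\label{lemma:quadrics}
Let $G\subseteq S^2U$ have dimension $\rho\geq1$. Suppose that
$\dim(G\cap(X))\leq c\dim X$ for every subspace $X\subseteq U$. Then the
linear syzygies of $G$ form a space of dimension at most $4c\rho$.
\end{lemma}

\begin{proof}
Regard $G$ as a space of symmetric tensors in $U\otimes U$, and let $v$ span
$\bigwedge^\rho G\subseteq\bigwedge^\rho S^2U$. Let $P$ be the partial trace,
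over the second factor, of the orthogonal projection onto $G$. Then
$\mu(v)=2P$.

Let $\Pi$ be the orthogonal projection of $U^{\otimes3}$ onto $G\otimes U$,
and let $K$ be the Hermitian operator $\Pi\,(23)\,\Pi$, where $(23)$ exchanges
the last two factors. A linear syzygy $\tau$ satisfies
$\tau+(13)\tau+(23)\tau=0$. Since $(12)\tau=\tau$ and $\Pi\,(12)=\Pi$,
applying $\Pi$ gives $K\tau=-\tau/2$. So the dimension of the space of linear
syzygies is at most
\[
4\tr K^2=4\tr\bigl(\Pi\cdot(23)\Pi(23)\bigr)=4\tr P^2=\|\mu(v)\|^2.
\]
That dimension is unchanged when $G$ is replaced by $\gamma G$.
By~\eqref{equation:ness}, it suffices to show that
$m(v,w)\leq2\sqrt{c\rho}\,\|w\|$.

Let $x_1,x_2,\ldots$ be an eigenbasis with weights $w_1\geq w_2\geq\cdots$.
Let $G^{\geq t}$ consist of the elements of $G$ all of whose monomials have
weight at least $t$. Then $m(v,w)$ is the sum of the jumps of this filtration,
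counted with multiplicity. Moreover $G^{\geq t}\subseteq(X_t)$, where
$X_t=\langle x_j:w_j\geq t/2\rangle$. Put
$\theta_j=\min\{\rho,cj\}-\min\{\rho,c(j-1)\}$, so that $0\leq\theta_j\leq c$
and $\sum\theta_j\leq\rho$. By the Cauchy--Schwarz inequality,
\[
m(v,w)\leq\int_0^\infty\min\{\rho,c\dim X_t\}\,dt
=2\sum_j\theta_j\max\{w_j,0\}\leq2\sqrt{c\rho}\,\|w\|.\qedhere
\]
\end{proof}

\begin{theorem}
Let $T\in V_1\otimes V_2\otimes V_3$ and $\rho\geq1$.
\begin{enumerate}
\item[(a)] If $T$ has slice rank $\rho$, then the triples $(L_1,L_2,L_3)$ that
attain it form a family of dimension at most $8\rho$.
\item[(b)] If $T$ has slice rank at least $\rho$, then so does its image under
general linear maps $V_i\to\CC^{9\rho}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix such a triple, and put $U_i=V_i/L_i$ and $U=U_1\oplus U_2\oplus U_3$.
The image of $T$ in $V_1\otimes U_2\otimes U_3$ lies in
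$L_1\otimes U_2\otimes U_3$, so it defines a map $L_1^*\to U_2\otimes U_3$.
Let $X_2\subseteq U_2$ and $X_3\subseteq U_3$. If the induced map
$L_1^*\to U_2/X_2\otimes U_3/X_3$ has a kernel of dimension $b$, we may
enlarge $L_2$ and $L_3$ by $X_2$ and $X_3$, and shrink $L_1$ by $b$
dimensions. Minimality gives
\begin{equation}\label{equation:exchange}
b\leq\dim X_2+\dim X_3.
\end{equation}
In particular, $L_1^*$ maps isomorphically onto a subspace
$G_1\subseteq U_2\otimes U_3$. Define $G_2$ and $G_3$ in the same way. Then
$G=G_1\oplus G_2\oplus G_3\subseteq S^2U$ has dimension $\rho$.

The function $X\mapsto\dim(G\cap(X))$ on $\Gr(a,U)$ is upper semicontinuous,
and it is invariant under the torus that scales the $U_i$. So it attains its
maximum at some $X=X_1\oplus X_2\oplus X_3$. Adding the three
inequalities~\eqref{equation:exchange} shows that this maximum is at most
$2a$.

The triples with the given dimensions form the zero scheme of a section, on a
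product of Grassmannians, of the bundle with fibre
$U_1\otimes U_2\otimes U_3$. Its tangent space at our triple is the kernel of
the multiplication map
\[
\textstyle\bigoplus_i G_i\otimes U_i\longrightarrow U_1\otimes U_2\otimes U_3.
\]
This kernel consists of linear syzygies of $G$. Apply
Lemma~\ref{lemma:quadrics} with $c=2$.

(b) Replace the $V_i$ by quotients of least total dimension in which $T$ has
slice rank at least $\rho$. As in Corollary~\ref{corollary:variables}, the
slice rank is then exactly $\rho$, and each $V_i$ is covered by the subspaces
$L_i$ of the triples in~(a). So $\dim V_i\leq\rho+8\rho$. Thus some linear
maps have the required property, and the property is open.
\end{proof}

Part (b) is optimal up to the constant, since the spaces must have dimension
at least $\rho$.

\subsection*{What remains open}

We do not know whether the factor $\log r$ in the exponent of the upper
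bound~\eqref{equation:main} can be removed. For cubics, our results place
$\log D(r,3)$ between constant multiples of $r$ and $r^2\log r$. We do not
know whether $N(r,d)$ grows linearly in $r$. Finally, our equations are
set-theoretic. The lower bounds apply equally to generators of the prime ideal
of $Y_r(V)$, but we prove no upper bound for those.

\end{document}
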